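# Exact Nematic Ferromagnetism on the Lieb Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the half-filled Hubbard model on the Lieb lattice when a sublattice offset makes the flat band touch one quadratic band. With the filled lowest band frozen, we determine the many-body ground states exactly. On-site repulsion alone gives a ferromagnet with fourfold symmetry at every strength. An arbitrarily weak coupling $g$ to uniform strain turns it into a saturated nematic ferromagnet, with a level splitting of order $Je^{-4\pi J/g}$, where $J$ is the curvature of the quadratic band. The main step is a proof that flat-band ferromagnetism survives the splitting of the band touching into Dirac points. For the full three-band model at large offset, we prove that the nematic order persists and bound its size in the absence of strain.

---

Ferromagnetism of mobile electrons has been proved in few models. Nagaoka treated one hole at infinite repulsion [1], and Lieb treated half-filled bipartite lattices with particle-hole symmetry [2]. Mielke and Tasaki showed that a half-filled lowest flat band can be fully polarized by any repulsion [3,4].

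The flat-band theorems were later extended to nearly flat bands [5], including bands with no gap above them [6–8] and, recently, bands with tunable quantum geometry [9]. These extensions use specially chosen hoppings, for which the ferromagnet minimizes each local term of the Hamiltonian separately.

The Lieb lattice is a natural place to test these ideas, and its ferrimagnetism has been observed with cold atoms [10]. Dynamical mean-field theory finds that the magnetism survives an offset between the sublattices [11]. The offset produces a quadratic-flat band crossing point (QFBCP), and quadratic crossings are marginally unstable to interactions [12]. Chen and Zhang predicted that weak on-site repulsion then gives a nematic ferromagnet, which breaks both spin rotation and $C_4$ symmetry [13].

That prediction rests on mean-field theory. Related work on such crossings [14,15] and on nematic ferromagnets [16,17] uses mean-field or perturbative methods, and both orders have also been found in a strong-coupling limit of the Emery model [18]. We know of no proof that they coexist at a QFBCP. The difficulty is that nematic order creates Dirac points at the Fermi level, so the ferromagnet neither fills a flat band nor minimizes the local terms separately.

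Here we give such a proof, without decoupling the repulsion. It uses two ingredients: the lowest band is frozen, and the lattice may deform uniformly, as in the band Jahn–Teller effect [19]. We also show that the second ingredient is needed, and we estimate the error made by the first.

We put the $A$ sites at $j\in\mathbb Z^2$. The $B$ sites are at $j+e_1/2$ (the set $B_2$) and $j+e_2/2$ (the set $B_3$). The Hamiltonian is

$$
H=-t\sum_{\langle x,y\rangle,\sigma}c^\dagger_{x\sigma}c_{y\sigma}+V_b\sum_{x\in B}n_x+\sum_xU_xn_{x\uparrow}n_{x\downarrow}+\lambda(N_2-N_3)+\frac{\mathcal N\lambda^2}{2g}.\tag{1}
$$

Here $U_x$ equals $U_A\ge0$ on $A$ and $U_B>0$ on $B$, $N_i$ counts the electrons on $B_i$, and $\mathcal N$ is the number of cells. The variable $\lambda$ is the level splitting caused by a uniform strain. It is varied together with the electrons, so the model is $C_4$ symmetric. The rigid lattice, $g=\lambda=0$, is the model of Ref. [13].

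By a ground state we mean a translation-invariant state of the infinite lattice that minimizes the energy per cell at half filling. Statements at fixed $\lambda$ omit the last term of Eq. (1).

We absorb the Hartree shift of the lowest band into the offset, writing $V=V_b+U_B\rho_B-U_A\rho_A$. Here $\rho_x$ is the density per spin of the lowest band at offset $V$, and we take $V>0$ as the parameter. Up to a constant, the interaction becomes $\sum_xU_x(n_{x\uparrow}-\rho_x)(n_{x\downarrow}-\rho_x)$.

A sign change on alternate cells moves the QFBCP to $k=0$. Site $j$ then hops to the vector $d_j=\sum_{i=1,2}(|j+e_i/2\rangle-|j-e_i/2\rangle)$. The operator $T=\sum_j|d_j\rangle\langle d_j|$ has the symbol $vv^{\mathsf T}$, with $v_i=2\sin(k_i/2)$. The three bands lie at $-V-\xi$, $0$ and $\xi$, where

$$
\xi(V+\xi)=t^2|v|^2,\qquad \xi\simeq J|k|^2,\qquad J=t^2/V .\tag{2}
$$

We call the two upper bands *active* and identify them with $\ell^2(B)$. The active part of a site $x\in B$ is $b_x=\beta(T)|x\rangle$, where $\beta^2=(V+\xi)/(V+2\xi)$. Its flat-band part is $\pi_x=P_0|x\rangle$, where $P_0$ projects on $\ker T$.

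The *frozen-core model* is the restriction of $H$ to states in which the lowest band is full. It has one active electron per cell, the one-body operator

$$
K=\xi(T)+\lambda\,\beta(T)(P_2-P_3)\,\beta(T),\tag{3}
$$

and the interaction $U_B\sum_{x\in B}n_\uparrow(b_x)n_\downarrow(b_x)$, plus a similar nonnegative term from $U_A$. Here $P_i$ projects on $B_i$. For $V\to\infty$ at fixed $J$ this is the quarter-filled Hubbard model on the checkerboard lattice.

Let $\mathcal E(\lambda)$ be the Brillouin-zone average of the lower band of $K$. Let $n_i$ and $m_i$ be the density and the moment on $B_i$. We fix $0<\nu\le1/4$ and an arbitrary upper bound on $t/V$. All constants below depend only on these two choices.

**Theorem 1.** *There is $\kappa_0>0$ with the following property. Fix $\lambda$, and suppose that $\kappa=2|\lambda|/J\le\kappa_0$ and $U_B/J\ge\kappa^{1-2\nu}$. Then the ground states of the frozen-core model are exactly the mixtures of spin rotations of one Slater state, in which up spins fill the lower band of $K$. This state also minimizes $H-|\lambda|N$ over all active densities.*

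**Theorem 2.** *On the rigid lattice, every ground state of the frozen-core model has $n_2=n_3$, for all $U_B>0$. If instead $0<4g/J\le\kappa_0$ and $U_B/J\ge(4g/J)^{1-2\nu}$, every extremal ground state has moment $1/2$ per cell and*

$$
|n_2-n_3|=2|m_2-m_3|=\frac{|\lambda|}{g},\qquad C^{-1}\le\frac{|\lambda|}{J}\,e^{4\pi J/g}\le C .\tag{4}
$$

**Theorem 3.** *Let $U=\max(U_A,U_B)$. Under the assumptions of Theorem 1, the ground-state energy per cell of the full model, measured from the frozen-core value at $\lambda=0$, obeys*

$$
\mathcal E(\lambda)-CJ(U+|\lambda|)^2/V^2\le\mathcal E_{\rm full}(\lambda)\le\mathcal E(\lambda).\tag{5}
$$

*Consequently, in the full model:*

*(i) On the rigid lattice with $U_B\ge J$ and $U\le V/C$, one has $|n_2-n_3|\le C(U/V)\sqrt{\ln(V/U)}$.*

*(ii) If $g>0$ is as in Theorem 2 and $U/V\le C^{-1}e^{-4\pi J/g}$, then $|n_2-n_3|=|\lambda|/g$, and $|\lambda|$ obeys the bounds in Eq. (4).*

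*(iii) For such $g$, a Zeeman term $-\Delta S^z$ with $\Delta>0$ gives a moment per cell of at least $1/2-CJU^2/(\Delta V^2)$.*

The condition on $U_B$ in Theorem 1 is nearly optimal. Putting both spins into the half of the flat band that $\lambda$ lowers gains an energy of order $|\lambda|$ and costs $O(U_B)$. This state beats the ferromagnet when $U_B\ll|\lambda|$.

We begin the proof with the one-body problem. Set $J=1$ and take $\lambda>0$; the other sign follows by rotation. The symbol $\lesssim$ hides a constant, and $\kappa$ is always taken small enough. All one-particle vectors are real, and $z,z'$ denote sites of $B_3$. Equation (3) can be written

$$
K-\lambda=\sum_j|a_j\rangle\langle a_j|-\kappa\sum_z|b_z\rangle\langle b_z|=\sum_j|h_j\rangle\langle h_j|-\kappa\sum_z|f_z\rangle\langle f_z| .\tag{6}
$$

In the first form, $a_j=q(T)d_j$ with $q^2=[1-\lambda/(V+2\xi)]/(1+\xi/V)$. The functions $q$ and $\beta$ are smooth and bounded below. Hats denote Fourier symbols taken about the central site, with a factor $i$ removed for vectors centered on $A$, so that $\hat a=qv$. With $A_\pm=\hat a\pm\sqrt\kappa\,\hat b$, the second form is defined by

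$$
\hat h,\ \sqrt\kappa\,\hat f=\tfrac12\sqrt{|A_+||A_-|}\left(\frac{A_+}{|A_+|}\pm\frac{A_-}{|A_-|}\right),\tag{7}
$$

with the plus sign for $\hat h$.

The two symbols in Eq. (7) are orthogonal. They are nonzero for $k_1\ne0$, because $\det(K-\lambda)=-\kappa q^2v_1^2$. Hence the $f_z$ span the lower band and the $h_j$ span the upper band. The bands meet at the zeros of $A_\pm$, which are two Dirac points with $|k|\simeq\sqrt\kappa$. The whole line $k_1=0$ lies at the Fermi level.

Put $\tau=\kappa^\nu$ and $\alpha=\nu/20$. We call $w=\sum_yw_yb_y$ *regular* about a site $x$ if $\|w\|\lesssim1$ and

$$
\Big(\sum_{|y-x|\ge L}w_y^2\Big)^{1/2}\lesssim\kappa^{-\alpha}L^{-1-2\alpha}\qquad(L\ge1).\tag{8}
$$

**Lemma 1.** *(a) $\|f_z-\pi_z\|\lesssim\kappa^{1/4}$.*

*(b) For $x\in B$ there is a vector $u_x$, whose symbol is $\hat h$ times a scalar of size $O(\kappa^{-1/4})$, such that $\|b_x-\pi_x-u_x\|\lesssim\kappa^{1/4}$. The vector $r_z=b_z-f_z-u_z$ is regular about $z$ and has norm $O(\kappa^{1/4})$.*

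*(c) $\beta(T)d_j=u_j'+\sqrt\kappa\,r_j'$, where $\hat u'$ is a bounded multiple of $\hat h$ and $r_j'$ is regular about $j$.*

*Proof.* The expressions (7) are homogeneous of degree one in the pair $(\hat a,\sqrt\kappa\,\hat b)$ and smooth where $A_\pm\neq0$. When the second argument vanishes they equal $\hat a$ and $0$. Let $\hat w=(\hat a-\hat h)/\sqrt\kappa$.

For $|k|\ge C\sqrt\kappa$, Taylor's formula gives $\hat f=\hat\pi+O(\sqrt\kappa/|k|)$. It also shows that the $n$th derivatives of $\hat f$ and $\hat w$ are $O(|k|^{-n})$ for $n\le2$.

For $|k|\le C\sqrt\kappa$, the maps $k\mapsto A_\pm$ have Jacobians close to the identity. The larger of $|A_\pm|$ is therefore comparable to $\sqrt\kappa$, and the smaller to the distance $\rho$ from the nearest Dirac point. So $\hat f$ and $\hat w$ are bounded there, and their $n$th derivatives are $O(\kappa^{-1/4}\rho^{1/2-n})$ for $n=1,2$. Boundedness and the expansion of $\hat f$ give (a).

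The symbol of $b_x-\pi_x$ for $x\in B_i$ is $\mu\hat a$, where $\mu=\beta v_i/(q|v|^2)$. Set $\hat u=\zeta\mu\hat h$, where the smooth cutoff $\zeta$ vanishes for $|k|\le\kappa^{1/4}$ and equals one for $|k|\ge2\kappa^{1/4}$. The remainder $(1-\zeta)\mu\hat a+\sqrt\kappa\,\zeta\mu\hat w$ has norm $O(\kappa^{1/4})$. For (c), take $\hat u'=(\beta/q)\hat h$ and $\hat r'=(\beta/q)\hat w$.

The derivative bounds show that $\nabla^2\hat r$ and $\nabla^2\hat r'$ have norm $O(\kappa^{-\alpha})$ in $L^{1/(1-\alpha)}$. The same holds after applying the smooth matrix $\beta(T)^{-1}$, which gives the expansion coefficients. By the Hausdorff–Young inequality, these coefficients multiplied by $|y-x|^2$ have norm $O(\kappa^{-\alpha})$ in $\ell^{1/\alpha}$. Hölder's inequality on dyadic annuli gives Eq. (8). ∎

Next we turn to the interacting problem. Let $c_\sigma(w)$ annihilate an electron in the vector $w$, and define

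$$
s(u,w)=c_\uparrow(u)c_\downarrow(w)+c_\uparrow(w)c_\downarrow(u),\qquad E(u,w)=\sum_\sigma c_\sigma^\dagger(u)c_\sigma(w).
$$

Thus $s$ removes a singlet pair. With $e(u,w)=E(u,w)-(u,w)$, the anticommutation relations give

$$
[s(u,u),s(w,w)^\dagger]=-4(u,w)\,e(w,u),\tag{9a}
$$

$$
[s(u,w),e(\varphi,y)]=(u,\varphi)\,s(y,w)+(w,\varphi)\,s(u,y),\tag{9b}
$$

$$
c_\sigma(y)s(u,w)+c_\sigma(u)s(w,y)+c_\sigma(w)s(y,u)=0 .\tag{9c}
$$

We use the first two together with $\|[O,O']\psi\|\le\|O\|\|O'\psi\|+\|O'\|\|O\psi\|$.

Represent a translation-invariant state of any density by a unit vector $\psi$ in its GNS space. Write $f=f_z$ and $F=\|f\|^2=\frac12+O(\kappa^{1/4})$. One has

$$
\|s(f,f)\psi\|^2-\|s(f,f)^\dagger\psi\|^2=4F\,[\langle E(f,f)\rangle-F].\tag{10}
$$

By Eq. (6), the expectation of $H-\lambda N$ per cell is therefore at least

$$
-\kappa F+\langle E(h,h)\rangle+\frac{U_B}{4}\sum_{x\in\text{cell}}\|s(b_x,b_x)\psi\|^2+\frac{\kappa}{4F}\Big(\|s(f,f)^\dagger\psi\|^2-\|s(f,f)\psi\|^2\Big).
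$$

The polarized Slater state has the value $-\kappa F$. Suppose that $\psi$ does at least as well, and define

$$
\delta=\|s(f,f)\psi\| .
$$

Then $\|c_\sigma(h_j)\psi\|\lesssim\sqrt\kappa\,\delta$. By translation invariance, multiplying $\hat h$ by a bounded function increases this norm by at most the supremum of that function. Since $\kappa/U_B\le\tau^2$ and $\kappa^{1/4}\le\tau$, we obtain

$$
\|s(f,f)^\dagger\psi\|\le\delta,\qquad \|s(b_x,b_x)\psi\|+\|c_\sigma(u_x)\psi\|+\|c_\sigma(u_j')\psi\|\lesssim\tau\delta .\tag{11}
$$

We shall show that Eq. (11) implies $\delta\le\delta/2$. Every error term below is proportional to $\delta$, which is why the conclusion will be exact.

We need one finite-dimensional fact. Let $W$ have a basis $p_1,\dots,p_m$, with $m\le5$, whose Gram matrix lies in a fixed compact set of invertible matrices. Let $G_W$ project on the states in which $W$ holds $m$ electrons with total spin $m/2$. Then

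$$
\|(1-G_W)\psi\|\lesssim\sum_{i,l}\|s(p_i,p_l)\psi\|+\sum_i\|s(p_i,p_i)^\dagger\psi\| .\tag{12}
$$

Indeed, the first set of operators annihilates exactly the states of maximal spin. On an all-up state, the second set vanishes only if every $p_i$ is filled. The common kernel is thus the range of $G_W$, and compactness makes the constant uniform. All of $s$, $s^\dagger$ and $e$ vanish on this range when both of their arguments lie in $W$.

The seminorm $|w|_z=\|s(f_z,w)\psi\|$ measures how much of the electron in $w$ points against the spin at $z$. The next lemma is a quantitative form of the connectivity argument of Mielke and Tasaki [3,4].

**Lemma 2.** *(a) Let $x$ be $z$ or one of its four nearest sites in $B_2$. Then $\|s(b_x,w)\psi\|+\|w\|\delta$ and $|w|_z+\|w\|\delta$ are comparable, and $|b_x|_z\lesssim\delta$.*

*(b) For $z\ne z'$ and $W=\mathrm{span}(f_z,f_{z'})$,*

$$
\|(1-G_W)\psi\|\lesssim\delta+|f_{z'}|_z,\qquad \big||w|_z-|w|_{z'}\big|\lesssim\|w\|\,(\delta+|f_{z'}|_z).
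$$

*(c) $|f_{z'}|_z\lesssim|z-z'|\,\delta$ for $z\neq z'$.*

*Proof.* (a) Up to $O(\kappa^{1/4})$, the overlap $(f_z,b_x)$ is $1/2$ for $x=z$. For the four neighbors it is, up to sign, the zone average of $v_1^2v_2^2/(4|v|^2)$. It is therefore bounded away from zero. Equations (9a) and (11) then give $\|e(f_z,b_x)\psi\|+\|e(f_z,f_z)\psi\|\lesssim\delta$.

Apply Eq. (9b) to $[s(f_z,w),e(f_z,b_x)]$. The choice $w=f_z$ gives $|b_x|_z\lesssim\delta$, and general $w$ gives one inequality. The commutator $[s(b_x,w),e(f_z,f_z)]$ gives the other.

(b) The overlaps $(\pi_z,\pi_{z'})$ are the nonconstant Fourier coefficients of $v_1^2/|v|^2\ge0$, whose mean is $1/2$. Their moduli are uniformly below $1/2$, so Eq. (12) applies.

On the range of $G_W$, only the part of $w$ orthogonal to $W$ contributes to $s(f_z,w)$. A rotation of $W$ taking $f_z$ to $f_{z'}$ has determinant one, so it acts trivially on that range. Hence $\|s(f_z,w)G_W\psi\|=\|s(f_{z'},w)G_W\psi\|$, which gives the second bound.

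(c) Nearest neighbors in $B_3$ share a neighbor in $B_2$, so (a) gives the claim for them. Now apply (b) step by step along a lattice path. ∎

A *square* will mean a block of $L\times L$ cells, with $L$ a power of two. A vector is *normalized in* a square $Q$ if it equals $\sum_{x\in Q}w_xb_x$ with $\sum w_x^2\le1$. Let $X(L)=\delta+\sup|w|_z$, where the supremum is over $z\in Q$ and such $w$.

**Lemma 3.** *Suppose that $X(L_0)\le\gamma L_0$ for some $L_0\ge2$. If $w$ is regular about a site within a bounded distance of $z$, then $|w|_z\lesssim\gamma\,(L_0\|w\|+\kappa^{-\alpha})$.*

*Proof.* For $z,z'$ in a common square of side $L_0$, Lemma 2(a) gives $|f_{z'}|_z\lesssim|b_z|_{z'}+\delta\le\gamma L_0$. By Lemma 2(b), moving the reference site a distance $O(L)$, with $L\ge L_0$, changes $|w|_z$ by $O(\gamma L\|w\|)$.

Split a square of side $2L$ into four. The coefficient norms of the four parts of a normalized vector add up to at most $2$. Hence $X(2L)\le2X(L)+C\gamma L$, and so $X(L)\lesssim\gamma L\ln L$.

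Now split a regular $w$ into a central square of side $L_0$ and dyadic annuli. The center contributes $O(\gamma L_0\|w\|)$. By Eq. (8), the annuli contribute $O(\gamma\kappa^{-\alpha}\sum_LL^{-2\alpha}\ln L)$, and this dyadic sum converges. ∎

By Lemma 2, the hypothesis holds with $L_0=2$ and $\gamma\lesssim\delta$. Using Lemma 1(c) and Eq. (11), we get for sites $x,y,j$ within a bounded distance

$$
\|s(b_x,b_y)\psi\|\lesssim\delta,\qquad\|s(b_x,\beta(T)d_j)\psi\|\lesssim\tau\delta .\tag{13}
$$

The estimate $\gamma\lesssim\delta$ is not enough to finish. We improve it by showing that a local singlet is always accompanied by a missing electron. Let $\mathcal C$ be the set of six $B$ sites adjacent to exactly one of $j$ and $j+e_1$. Four of them lie in $B_3$ and two in $B_2$.

**Lemma 4.** *Let $x,y\in\mathcal C$ and $\|w\|\le1$. Let $O$ be $1$ or $E(\varphi,\varphi')$, with $\|\varphi\|,\|\varphi'\|\le1$. For small $\epsilon\ge\tau^{1/3}$ and any $z$,*

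$$
\big|\langle s(b_z,w)\psi,\,O\,s(b_x,b_y)\psi\rangle\big|\lesssim\epsilon\delta\,\|s(b_z,w)\psi\|+\epsilon^{-6}\delta^2 .
$$

*Proof.* The case $x=y$ follows from Eq. (11), so let $x\ne y$ and $\chi=s(b_x,b_y)\psi$. We first claim that

$$
\|M\chi\|\lesssim\tau\delta\tag{14}
$$

for every product $M$ of three annihilators $c_\sigma(b_{x'})$ with $x'\in\mathcal C$.

Equation (9c) gives $c_\sigma(u)s(u,w)=-\frac12c_\sigma(w)s(u,u)$. By Eq. (11), this settles the case in which $M$ contains $x$ or $y$. A repeated site in $M$ gives zero or a factor $s(b_{x'},b_{x'})$.

Otherwise, let $y'$ be the one site of $\mathcal C$ that is neither in $M$ nor equal to $x$ or $y$. Absorb signs into the $b$'s so that $D=\beta(T)(d_j+d_{j+e_1})$ equals $\sum_{x'\in\mathcal C}b_{x'}$. Expanding $s(b_x+b_y-b_{y'},D)$ gives $2s(b_x,b_y)$, plus terms $s(b_{x'},b_{x'})$, plus terms containing a site of $M$. After multiplication by $M$, the last two kinds are $O(\tau\delta)$ on $\psi$. So is the left side, by Eq. (13). This proves Eq. (14).

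We now build a five-dimensional subspace of the lower band. Let $x_1,\dots,x_4$ be the sites of $\mathcal C\cap B_3$, and put $p_i=f_{x_i}$. Choose $x_5\in\mathcal C\cap B_2$ and $n=\lceil\epsilon^{-2}\rceil$.

Because $P_0d_j=0$ for every $j$, the difference of two horizontally adjacent $\pi$'s on $B_2$ is a difference of two $\pi$'s on $B_3$. Therefore

$$
\pi_{x_5}-n^{-1}\sum_{l=0}^{n-1}\pi_{x_5+le_1}
$$

is a combination of at most $2n$ vectors $\pi_{z'}$, with coefficients in $[-1,1]$ and sites within distance $O(n)$. The subtracted average has norm at most $\epsilon$. Replace each $\pi_{z'}$ by $f_{z'}$, and call the result $p_5$. Since $n\kappa^{1/4}\lesssim\epsilon$, we have $\|p_i-\pi_{x_i}\|\lesssim\epsilon$ for all five $i$.

The five vectors $\pi_{x_i}$ are independent. A vector supported on $\mathcal C$ and killed by $P_0$ is orthogonal to the flat-band states of the six surrounding plaquettes. Each of these plaquettes contains two consecutive sites of $\mathcal C$, so the vector vanishes once one coefficient does.

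Equation (12) thus applies to $W=\mathrm{span}(p_i)$. By Lemma 2(b,c), it gives $\|(1-G_W)\psi\|\lesssim n^3\delta$.

Let $N_W$ count the electrons in $W$. In operator norm, $c_\sigma(p_i)=c_\sigma(b_{x_i})-c_\sigma(u_{x_i})+O(\epsilon)$. The factor $c_\sigma(u_{x_i})$ can be anticommuted through to $\psi$. By Eqs. (11), (13) and (14), any three annihilators $c_\sigma(p_i)$ therefore map $\chi$ to a vector of norm $O(\epsilon\delta)$. So $\chi=\chi_1+\chi_2$, where $\chi_1$ has $N_W\le2$ and $\|\chi_2\|\lesssim\epsilon\delta$.

The vector $O\chi_1$ has $N_W\le3$. The vector $s(b_z,w)G_W\psi$ has $N_W\ge4$, since no singlet pair can be removed from $W$. These two vectors are orthogonal. The remaining terms are $O(n^3\delta^2)$ and $O(\epsilon\delta\|s(b_z,w)\psi\|)$. ∎

Define $\Gamma_z(w,w')=\langle s(b_z,w)\psi,\,s(b_z,w')\psi\rangle$.

**Lemma 5.** *Let $z,z'$ be nearest neighbors in $B_3$, and let $\|w\|,\|w'\|\le1$. Suppose that $Y\ge\delta$ bounds $\|s(b_z,w)\psi\|$ and the three norms obtained from it by $z\to z'$ or $w\to w'$. Then, for $\epsilon$ as in Lemma 4,*

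$$
|\Gamma_z(w,w')-\Gamma_{z'}(w,w')|\lesssim\Theta:=\tau Y^2+\epsilon\delta Y+\epsilon^{-6}\delta^2 .
$$

*Proof.* By Eq. (9c), the three vectors

$$
\Psi^1_\sigma(w)=c_\sigma(b_{z'})s(b_z,w)\psi,\quad\Psi^2_\sigma(w)=c_\sigma(b_z)s(b_{z'},w)\psi,\quad\Psi^3_\sigma(w)=c_\sigma(w)s(b_z,b_{z'})\psi
$$

add up to zero. Put $I_{il}=\sum_\sigma\langle\Psi_\sigma^i(w),\Psi^l_\sigma(w')\rangle$. Then $I_{11}-I_{22}=I_{23}+I_{32}+I_{33}$.

We have $|I_{33}|\lesssim\delta^2$. The sites $z$ and $z'$ lie in a common set $\mathcal C$, so Lemma 4 with $O=E(b_z,w')$ gives $|I_{23}|\lesssim\Theta$. The same argument applies to $I_{32}$.

It remains to evaluate $I_{11}$. Write $f_{z'}=\theta f_z+\sqrt{F'}\varphi$, with $\varphi$ a unit vector orthogonal to $f_z$. The number $F'=F-(f_z,f_{z'})^2/F$ is symmetric in $z,z'$ and bounded below. Let $\phi=s(b_z,w)\psi$ and $\phi'=s(b_z,w')\psi$.

By Lemma 1, $b_{z'}-\sqrt{F'}\varphi$ is a combination of $b_z$, $u_z$, $u_{z'}$ and a vector of norm $O(\tau)$. The annihilator of each of these maps $\phi$ to a vector of norm $O(\tau Y)$; for $b_z$ this follows from Eq. (9c). The same holds for $\phi'$. Hence

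$$
I_{11}=F'\langle\phi,[1+e(\varphi,\varphi)]\phi'\rangle+O(\tau Y^2).
$$

By Eq. (9b),

$$
e(\varphi,\varphi)\phi=s(b_z,w)e(\varphi,\varphi)\psi-(b_z,\varphi)s(\varphi,w)\psi-(w,\varphi)s(b_z,\varphi)\psi .
$$

Here $(b_z,\varphi)=(r_z,\varphi)=O(\tau)$. Lemma 2 then gives $\|e(\varphi,\varphi)\phi\|\lesssim\delta+\tau Y$, and likewise for $\phi'$. The spectrum of $e(\varphi,\varphi)$ is $\{0,\pm1\}$, so

$$
|\langle\phi,e(\varphi,\varphi)\phi'\rangle|\le\|e(\varphi,\varphi)\phi\|\,\|e(\varphi,\varphi)\phi'\|\lesssim\Theta .
$$

Thus $I_{11}=F'\Gamma_z+O(\Theta)$. In the same way, $I_{22}=F'\Gamma_{z'}+O(\Theta)$. ∎

*Proof of Theorem 1.* Choose a square $Q$ of side $L_0\asymp\tau^{-4/5}$, and put $\epsilon=L_0^{-1/8}$. Let $Y=\delta+\sup\|s(b_z,w)\psi\|$, over $z\in Q$ and $w$ normalized in $Q$. Take $z$ and $w$ that attain the supremum.

Choose a reference site of $B_3$ in every dyadic subsquare of $Q$, using $z$ for $Q$ itself. In $\Gamma_z(w,w)$, split the second argument repeatedly into four parts. After each split, move the reference site of every term into its own subsquare.

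At the level of subsquares of side $\ell$, each move takes $O(\ell)$ steps inside $Q$. The coefficient norms of all the parts add up to at most $L_0/\ell$. By Lemma 5, each level therefore contributes an error $O(L_0\Theta)$.

After $\log_2L_0$ levels we are left with terms $w_x\Gamma_{z'}(w,b_x)$, where $x$ and $z'$ lie in one cell. Lemma 4 with $O=1$ bounds each by $C|w_x|\Theta$, and $\sum|w_x|\lesssim L_0$. Hence

$$
Y^2\lesssim L_0\ln L_0\,\big(\tau Y^2+\epsilon\delta Y+\epsilon^{-6}\delta^2\big).
$$

Since $\tau L_0\ln L_0\to0$, it follows that $Y\lesssim\delta L_0^{7/8}\ln L_0$.

By Lemma 2(a), the hypothesis of Lemma 3 now holds with $\gamma\lesssim\delta\,\tau^{1/10}\ln(1/\tau)$. Apply that lemma to $r_z$. Using $L_0\|r_z\|\lesssim1$ and $\kappa^{-\alpha}=\tau^{-1/20}$, we get

$$
|r_z|_z\lesssim\tau^{1/20}\ln(1/\tau)\,\delta .
$$

Finally,

$$
s(f_z,f_z)=s(b_z,b_z)-s(u_z,b_z+f_z)-s(r_z,b_z+f_z).
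$$

Equation (11) and Lemma 2(a) give $\delta\lesssim\tau^{1/20}\ln(1/\tau)\,\delta$. For small $\kappa_0$ this forces $\delta=0$.

It follows that $c_\sigma(h_j)\psi=0$. By Lemma 2, also $e(f_z,f_{z'})\psi=s(f_z,f_{z'})\psi=0$ for all $z,z'$. Thus the upper band is empty, every orbital of an orthonormal basis of the lower band holds one electron, and every two of these spins form a triplet.

The spin state is permutation invariant, so by the quantum de Finetti theorem [20] it is a mixture of product states with identical factors. The triplet condition forces these factors to be pure. This proves the theorem for $\lambda\neq0$.

For $\lambda=0$ we recover Mielke's ferromagnet [3]. The Hamiltonian is nonnegative, and a zero-energy state has an empty upper band and $s(\pi_x,\pi_x)\psi=0$. Equation (10) gives $\langle E(\pi_x,\pi_x)\rangle=\frac12-\frac12\|s(\pi_x,\pi_x)^\dagger\psi\|^2$. The two terms in a cell must add up to one, so the last norm vanishes. Lemma 2 now applies with $f_z=\pi_z$ and $\delta=0$, and the argument ends as before. ∎

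*Proof of Theorem 2.* The statement about the rigid lattice is the case $\lambda=0$ above. For $g>0$, minimization over $\lambda$ gives $\lambda=-g(n_2-n_3)$. Hence $|\lambda|\le2g$, and Theorem 1 covers every possible minimizer. It remains to minimize $\Phi(\lambda)=\mathcal E(\lambda)+\lambda^2/(2g)$.

Let $\omega=(v_2^2-v_1^2)/|v|^2$, whose zone average is zero. In the basis of the flat and quadratic bands, $K$ has diagonal entries $\lambda\omega$ and $\xi-\lambda\beta^2\omega$, and off-diagonal entries of modulus $|\lambda|\beta\sqrt{1-\omega^2}$. For $|k|^2\ge C|\lambda|$ its lower eigenvalue is

$$
\lambda\omega-\lambda^2\frac{4k_1^2k_2^2}{|k|^6}+O\!\left(\lambda^2+\frac{|\lambda|^3}{|k|^4}\right).
$$

The remaining disk contributes $O(\lambda^2)$. Integration gives the logarithm familiar from Ref. [12],

$$
\mathcal E(\lambda)=-\frac{\lambda^2}{8\pi}\ln\frac1{|\lambda|}+O(\lambda^2).\tag{15}
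$$

Write $|\lambda|=y\lambda_*$ with $\lambda_*=e^{-4\pi/g}$. Then $\Phi=(\lambda_*^2y^2/8\pi)[\ln y+O(1)]$. A suitable fixed $y$ gives $\Phi\le-\lambda_*^2/C$, and this inequality confines $y$ to a compact subset of $(0,\infty)$. The active electrons are fully polarized and the core is symmetric, so $2|m_2-m_3|=|n_2-n_3|$. ∎

*Proof of Theorem 3.* The upper bound in Eq. (5) is variational. For the lower bound, write $c_{x\sigma}=\tilde c_{x\sigma}+\eta^\dagger_{x\sigma}$, where $\tilde c$ is active and $\eta$ annihilates a hole in the lowest band. Then

$$
n_{x\sigma}-\rho_x=\tilde c^\dagger\tilde c+\tilde c^\dagger\eta^\dagger+\eta\tilde c-\eta^\dagger\eta .
$$

Suppose that there are $\rho_h$ such holes per cell. They cost at least $V\rho_h$. The purely active terms contribute at least $\mathcal E(\lambda)+|\lambda|\rho_h$, by the last statement of Theorem 1.

Every other term can be ordered with an $\eta$ on the right or an $\eta^\dagger$ on the left. On $B$, one has $\|\eta\psi\|\lesssim(t/V)\sqrt{\rho_h}$. On $A$, one has $\|\eta\psi\|\le\sqrt{\rho_h}$ and $\|\tilde c\|\lesssim t/V$, and the only term without a $\tilde c$ is nonnegative. The energy is therefore at least

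$$
\mathcal E(\lambda)+V\rho_h-C(U+|\lambda|)(t/V)\sqrt{\rho_h}.
$$

Minimizing over $\rho_h$ gives Eq. (5).

For (i), use a rigid-lattice ground state as a trial state at $|\lambda|=(U/V)/\sqrt{\ln(V/U)}$, with the favorable sign. Its energy is at most $-|\lambda||n_2-n_3|$. Equations (5) and (15) give the bound.

For (ii) and (iii), note that $|\lambda|\le2g\le U$, so the error in Eq. (5) is $O(U^2/V^2)$. In (ii) this is a small multiple of $\lambda_*^2$, and the proof of Theorem 2 applies. In (iii), the Slater state has energy $\min\Phi-\Delta/2$, while a state with moment $m$ has energy at least $\min\Phi-CU^2/V^2-\Delta m$. ∎

These results also explain the mean-field prediction. The on-site interaction is $n_\uparrow n_\downarrow=n^2/4-(S^z)^2$, and the two terms cancel for polarized electrons. The decoupling of Ref. [13] keeps only the spin channel. What remains is an attraction proportional to $-U_B(n_2-n_3)^2$, which acts like a coupling $g\propto U_B$.

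In the exact frozen-core ground state this attraction is absent. Equation (15) shows instead that the nematic susceptibility of the interacting ferromagnet diverges for every $U_B>0$. Once strain triggers the order, its size does not depend on $U_B$, and strong repulsion does not restore $C_4$ symmetry.

Two questions about the full three-band model remain open. Theorem 3 gives its magnetization only in a small field, so we have not proved zero-field ferromagnetic order there. We also have not excluded a very small nematic or topological order on the rigid lattice, generated by virtual excitations of the lowest band.

In summary, we have proved that flat-band ferromagnetism stays saturated when a sublattice potential splits the QFBCP into Dirac points, under a nearly optimal condition on the repulsion. With the lowest band frozen, the ground state on the Lieb lattice is a symmetric ferromagnet if the lattice is rigid and a nematic ferromagnet if it is weakly deformable, with the order given by Eq. (4). At large offset the nematic order survives in the full three-band model.

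---

[1] Y. Nagaoka, Phys. Rev. **147**, 392 (1966).

[2] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[3] A. Mielke, J. Phys. A **24**, L73 and 3311 (1991).

[4] H. Tasaki, Phys. Rev. Lett. **69**, 1608 (1992); A. Mielke and H. Tasaki, Commun. Math. Phys. **158**, 341 (1993).

[5] H. Tasaki, Phys. Rev. Lett. **75**, 4678 (1995).

[6] A. Tanaka and H. Ueda, Phys. Rev. Lett. **90**, 067204 (2003).

[7] L. Lu, arXiv:cond-mat/0609142.

[8] A. Tanaka, arXiv:1707.03944.

[9] T. Kitamura, H. Nakai, H. Katsura, and R. Arita, arXiv:2603.01922.

[10] M. Lebrat *et al.*, arXiv:2404.17555.

[11] K. Noda, A. Koga, N. Kawakami, and T. Pruschke, Phys. Rev. A **80**, 063622 (2009).

[12] K. Sun, H. Yao, E. Fradkin, and S. A. Kivelson, Phys. Rev. Lett. **103**, 046811 (2009).

[13] K.-J. Chen and W. Zhang, arXiv:1201.0722.

[14] W.-F. Tsai, C. Fang, H. Yao, and J. Hu, arXiv:1112.5789.

[15] B. Dóra, I. F. Herbut, and R. Moessner, arXiv:1402.6532.

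[16] S. K. Baur and N. R. Cooper, arXiv:1208.6540.

[17] Y. He *et al.*, arXiv:2510.14593.

[18] K.-S. Kim and V. Elser, arXiv:2412.03638.

[19] J. Labbé and J. Friedel, J. Phys. (Paris) **27**, 153 (1966).

[20] E. Størmer, J. Funct. Anal. **3**, 48 (1969).
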